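\documentclass{llncs}
\usepackage{a4wide,amsmath,amssymb}
\def\wt{\mathrm{wt}}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\cT{\mathcal T}

\title{The exponential order of genus zero double Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
We determine the genus 0 double Hurwitz numbers up to a subexponential
factor, uniformly over all pairs of ramification profiles. If the two
profiles have degree $d$ and $N$ parts altogether, the number is
$(N-2)!\,d^{N-3}\exp(-I+O(N/\log N))$, where $I$ is the value of an
explicit convex program. The ratio $I/N$ is a continuous function of the
distribution of the rescaled parts. Hence an exponential growth rate
exists whenever this distribution converges, whatever the degree and the
arithmetic of the parts.
\end{abstract}

\section{Introduction}

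Let $x=(x_1,\ldots,x_m)$ and $y=(y_1,\ldots,y_n)$ be two lists of
positive integers with the same sum $d$, and let $N=m+n$. The double
Hurwitz number $H_0(x,y)$ counts rational functions that have labelled
zeros of orders $x_i$, labelled poles of orders $y_j$, and $N-2$ further
critical values, all simple and prescribed. When $y=1^d$, Hurwitz
\cite{Hu} gave a product formula, and the size of the number can be read
off from Stirling's formula. No such formula is available in general.
This article answers the following question: \emph{how large is
$H_0(x,y)$ when both profiles are arbitrary and have many parts?}

The exact theory is well developed. The generating series solves the Toda
hierarchy \cite{Ok}. For fixed $m$ and $n$ the numbers are piecewise
polynomial \cite{GJV}, with known walls and wall-crossing formulas
\cite{SSV,CJM}, and they are positive sums over bipartite forests
\cite{DPS}. These descriptions involve a number of terms, or of chambers,
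that is superexponential in $N$.

The asymptotic results that we know of concern other regimes. In fixed
genus, they treat fixed partitions completed by parts equal to one
\cite{Zv,DPS,DYZ}, or give the term of order $N\log N$ in the logarithm
along similar families \cite{Rau}. Much recent work lets the genus tend
to infinity, with fixed profiles \cite{DHR,Li,ALR} or much faster than
the degree \cite{LT}. To our knowledge, the existence of an exponential
growth rate in genus 0 was not known for general profiles, and no formula
for it had been conjectured. We obtain the following results.
\begin{description}
\item[a.] An estimate that holds for \emph{every} pair of profiles, with
an absolute implied constant and no relation between $d$ and $N$
(Theorem~\ref{thm:main}):
\begin{equation}\label{eq:intro}
H_0(x,y)=(N-2)!\;d^{N-3}\exp\Bigl(-I(x,y)+O\Bigl(\frac N{\log N}\Bigr)\Bigr).
\end{equation}
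Here $I(x,y)$ is the value of a finite-dimensional convex program. When
$d=O(N)$ the error is $O(N^{2/3}\log^{3/2}N)$.
\item[b.] A limit theorem: $I(x,y)/N$ converges as soon as the empirical
distributions of the numbers $Nx_i/d$ and $Ny_j/d$ converge weakly
(Theorem~\ref{thm:limit}). A positive proportion of the parts may be
negligible, and a positive proportion of the degree may be carried by a
few huge parts.
\item[c.] Explicit rates in cases that Hurwitz's formula does not cover
(Corollaries~\ref{cor:near} and~\ref{cor:32}). For instance, for
functions with $2k$ triple zeros and $3k$ double poles,
$I=(2.289\ldots)\,k$.
\item[d.] The same exponential order in every genus $g$ such that
$g\log(d+g)=o(N)$ (Proposition~\ref{pro:genus}).
\end{description}

The proof uses the forest formula of Duchi, Poulalhon and Schaeffer
\cite{DPS}. In this formula the parts play two roles: they weight the
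forests, and they decide which forests are allowed. We separate the two
roles. The wall-crossing formula of Shadrin, Shapiro and Vainshtein
\cite{SSV} then shows that using wrong values in the second role can only
decrease the sum. Following such a count along a segment is an old device
for transportation polytopes, see Bolker \cite{Bo}. As a result we can
afford to violate the constraints at a few vertices. This allows us to
build forests from independent random local data, and to round the parts.
The use of a convex program and of its dual maximum entropy distribution
is in the spirit of Barvinok's estimates for contingency tables
\cite{Ba}.

\section{Statement of the main results}

\subsection{Hurwitz numbers and forests}

Let $V=W\sqcup B$ consist of $m\ge1$ white and $n\ge1$ black vertices,
and let $N=m+n$. All trees and forests on $V$ are spanning subgraphs of
the complete bipartite graph, unless stated otherwise. For
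$z=(x,y)\in\mathbb R^W\times\mathbb R^B$ and $A\subset V$, we write $x(A)$
and $y(A)$ for the sums of the $z_v$ over $A\cap W$ and $A\cap B$. The
vector $z$ is \emph{balanced}, of \emph{degree} $d$, if $x(V)=y(V)=d$. A
\emph{type} is a balanced vector of positive integers. We denote by $z^k$
the vector on $kN$ vertices made of $k$ copies of $z$. The letter $C$
denotes absolute constants, whose value may change from line to line.

For a type $z$, let $H_g(z)$ be the number of connected genus $g$
coverings of the sphere with labelled preimages of orders $x_i$ over $0$
and $y_j$ over $\infty$, and with $N-2+2g$ other fixed branch points, all
simple. Coverings are weighted by the inverse of their number of
automorphisms. We normalize by setting
\[
P(z)=\frac{H_0(z)}{(N-2)!\,d^{N-3}}.
\]

A \emph{$\theta$-flow} on a forest is a system of real edge weights whose
sum at each vertex $v$ is $\theta_v$. It is unique if it exists. Let
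$\cF(\theta)$ be the set of forests that have a $\theta$-flow with
positive weights. The components of a forest $f$ are denoted
$V_1,\ldots,V_c$, where $c=c(f)$.

\begin{proposition}[{\cite[Theorem 2]{DPS}}]\label{pro:forest}
For every type $z$ of degree $d$,
\begin{equation}\label{eq:forest}
d^{N-2}P(z)=\sum_{f\in\cF(z)}d^{\,c-2}\prod_{j=1}^{c}x(V_j)
\prod_{v\in V}z_v^{\deg_f(v)-1}.
\end{equation}
\end{proposition}

\subsection{The rate function}

Let $z$ be a type of degree $d$. Consider numbers $p_v>0$, $v\in V$, and
polynomials $S(u)=\sum_{w=0}^ds_wu^w$ and $T(u)=\sum_{w=1}^dt_wu^w$ with
non-negative coefficients. We call $(p,S,T)$ \emph{feasible} if
\begin{equation}\label{eq:program}
\begin{aligned}
\sum_{v\in W}p_v\,[u^{z_v-w}]\,e^{z_vT(u)/d}&\le s_w&&(0\le w\le d),\\
\sum_{v\in B}p_v\,[u^{z_v-w}]\,e^{z_vS(u)/d}&\le t_w&&(1\le w\le d),
\end{aligned}
\end{equation}
and we define
\[
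I(z)=\sup\Bigl\{\,\sum_{v\in V}(1+\log p_v)\;:\;(p,S,T)\text{ feasible}\Bigr\}.
\]
In the logarithms of the unknowns this is a convex program. It satisfies
\begin{equation}\label{eq:replica}
I(z^k)=k\,I(z).
\end{equation}
Indeed, averaging the $p_v$ over the copies of each vertex preserves the
constraints and does not decrease the objective. It then suffices to
rescale $S$ and $T$ by $k$. Coefficients of index larger than all the
parts play no role.

\subsection{The two main theorems}

\begin{theorem}\label{thm:main}
For every type $z$ with $N$ parts and degree $d$,
\[
|\log P(z)+I(z)|\le \frac{CN}{\log N}.
\]
If $d\le N^2$, the left-hand side is also at most
$C(Nd)^{1/3}\log^{3/2}N$.
\end{theorem}

Let $\cM$ be the set of probability measures on the disjoint union of a
white and a black copy of $[0,\infty)$ whose first moment on each copy is
at most $1$. We equip $\cM$ with the transport distance for the cost
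$\min(1,|a-b|)$ within a copy and $1$ between the copies. This distance
induces the weak topology, for which $\cM$ is compact. The \emph{shape}
of a type $z$ is the measure $\mu_z\in\cM$ that gives mass $1/N$ to the
point $Nz_v/d$ of the copy with the colour of $v$, for each $v\in V$.

\begin{theorem}\label{thm:limit}
There is a unique continuous function $J:\cM\to[0,\log2]$ such that
$I(z)=N\,J(\mu_z)$ for every type $z$. Its values at two points at
distance at most $\delta\le1/2$ differ by at most $C/\log(1/\delta)$. In
particular, along any sequence of types with $N\to\infty$ and
$\mu_z\to\mu$,
\[
H_0(z)=(N-2)!\;d^{N-3}\,e^{-NJ(\mu)+o(N)}.
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}.

\section{Enumerative consequences}

\subsection{Poles of nearly equal orders}

Hurwitz's formula reads $P(x,1^d)=d!\,d^{-d}\prod_ix_i^{x_i}/x_i!$. By
Theorem~\ref{thm:limit}, its exponential order is shared by all types
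with the same limit shape. This gives the following statement, in which
the parts need not be commensurable and $d$ may grow arbitrarily fast.

\begin{corollary}\label{cor:near}
Fix $\gamma_1,\ldots,\gamma_\ell\ge0$ with $\sum_aa\gamma_a=1$. Let
$n\to\infty$. Suppose that all but $o(n)$ of the $y_j$ are
$(1+o(1))d/n$, and that $x$ consists of $(\gamma_a+o(1))n$ parts of size
$(a+o(1))d/n$ for each $a$, and of $o(n)$ other parts. Then
\[
H_0(x,y)=(N-2)!\;d^{N-3}\,e^{-n+o(n)}
\prod_{a=1}^{\ell}\Bigl(\frac{a^a}{a!}\Bigr)^{\gamma_an}.
\]
\end{corollary}

\subsection{Triple zeros and double poles}

\begin{corollary}\label{cor:32}
Let $\gamma=0.14747\ldots$ be the positive root of
$2\gamma^3+5\gamma^2+6\gamma=1$. Then
\[
H_0(3^{2k},2^{3k})=(5k-2)!\,(6k)^{5k-3}\,e^{-Ak+o(k)},
\]
where
\[
A=5+\log\frac{4\gamma}{3(1+\gamma)^2}-\frac{2\gamma(3+\gamma)}{1+\gamma}
=2.289\ldots
\]
\end{corollary}
\begin{proof}
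By \eqref{eq:replica} we need $I(z)$ for $z=(3,3;2,2,2)$. Put
$p=\frac16\sum_Wp_v$, $q=\frac16\sum_Bp_v$, $\sigma_w=s_w/6$ and
$\tau_w=t_w/6$. Iterating the left-hand sides of \eqref{eq:program} from
$S=T=0$ turns any feasible triple into one with the same $p_v$ and with
equality everywhere. The relevant equations are
\[
\tau_2=qe^{2\sigma_0},\quad \tau_1=2\sigma_1\tau_2,\quad
\sigma_1=p\bigl(3\tau_2+\tfrac92\tau_1^2\bigr),\quad
\sigma_0=p\bigl(9\tau_1\tau_2+\tfrac92\tau_1^3\bigr).
\]
In terms of $\gamma=6\sigma_1^2\tau_2$, which can take any positive
value, they give
\[
p^2q^3=\frac{\gamma}{54(1+\gamma)^2}
\exp\Bigl(-\frac{2\gamma(3+\gamma)}{1+\gamma}\Bigr).
\]
We have $I(z)=5+\max\log\bigl((3p)^2(2q)^3\bigr)$, and the maximum is
reached at the stated root. \qed
\end{proof}

\subsection{Positive genus}

\begin{proposition}\label{pro:genus}
For every type $z$ of degree $d\ge2$ and every $g\ge1$,
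\[
H_0(z)\le H_g(z)\le(d+g)^{Cg}H_0(z).
\]
Thus $H_g(z)=(N-2)!\,d^{N-3}e^{-I(z)+o(N)}$ whenever
$g\log(d+g)=o(N)$.
\end{proposition}
The proof is given in Section~\ref{sec:genus}.

\section{The proofs}\label{sec:proof}

The argument has four steps.
\begin{itemize}
\item We write $d^{N-2}P$ as a maximum of polynomials with non-negative
coefficients. This extends $P$ to real vectors
(Section~\ref{sec:compare}).
\item We deduce that forests with few defects do not weigh much more than
$P$ (Section~\ref{sec:defects}).
\item We prove Theorem~\ref{thm:main} when $d\le N^2$
(Section~\ref{sec:moderate}).
\item We show that rounding the parts has little effect
(Section~\ref{sec:round}), and both theorems follow
(Section~\ref{sec:end}).
\end{itemize}

\subsection{Positive trees}\label{sec:compare}

Let $\theta$ be a balanced real vector. For
$\emptyset\ne A\subsetneq V$ put
\[
\Delta_A(\theta)=\sum_{v\in A\cap W}\theta_v-\sum_{v\in A\cap B}\theta_v .
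\]
The hyperplanes $\Delta_A=0$ of the space of balanced vectors are the
\emph{walls}. There is one for each pair $\{A,V\setminus A\}$. A vector
is \emph{generic} if it lies on no wall. Every tree has a $\theta$-flow.
Its value on an edge is $\Delta_A(\theta)$, where $A$ is the side of the
edge that contains its white end. Let $\cT(\theta)$ be the set of trees
whose $\theta$-flow is positive. For $z\in[0,\infty)^V$, balanced or not,
put
\[
Z_\theta(z)=\sum_{\tau\in\cT(\theta)}\prod_{v}z_v^{\deg_\tau(v)-1},
\qquad Z(z)=\max_\theta Z_\theta(z),
\]
with $0^0=1$. The maximum is over finitely many polynomials. Thus $Z$ is
continuous and non-decreasing in each coordinate. It is homogeneous of
degree $n-1$ in $x$ and of degree $m-1$ in $y$.

\begin{lemma}\label{lem:compare}
If $z$ is positive, balanced and generic, then $Z(z)=Z_z(z)$.
\end{lemma}
\begin{proof}
Let $\theta$ be such that $\cT(\theta)\neq\emptyset$, so that $\theta$ is
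positive. A small perturbation of $\theta$ can only enlarge
$\cT(\theta)$. We may therefore assume that $\theta$ is generic, and that
the segment from $\theta$ to $z$ meets the walls one at a time. We move
$\theta$ along this segment, keeping the weights $z$ fixed.

Suppose that the wall of $A$ is crossed at $\theta^*$. Exchanging $A$ and
$A'=V\setminus A$ if necessary, assume that $\Delta_A(z)>0$. Both $A$ and
$A'$ contain the two colours, because $\theta^*$ is positive. A tree
changes status exactly when it consists of a tree of $\cT(\theta^*|_A)$, a
tree of $\cT(\theta^*|_{A'})$, and one edge between them. It is gained if
the white end of this edge is in $A$, and lost otherwise. If $d$ is the
degree of $z$, the sum therefore changes by
\[
Z_{\theta^*|_A}(z|_A)\,Z_{\theta^*|_{A'}}(z|_{A'})\,
\bigl(x(A)y(A')-y(A)x(A')\bigr).
\]
This is the wall-crossing formula of \cite{SSV}, in terms of trees. The
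last factor equals $d\,\Delta_A(z)>0$. Hence $Z_\theta(z)\le Z_z(z)$.
\qed
\end{proof}

Integer vectors may lie on walls. We break ties by the rule used for
strongly feasible trees in network optimization \cite{Cu}. In a rooted
tree with a flow, the \emph{label} of a non-root vertex is the flow on
the edge to its parent. A label is \emph{legal} if it is an integer, at
least $0$ for a white vertex and at least $1$ for a black one. For a
balanced vector $\theta$ of non-negative integers and $\rho\in V$, let
$\cA(\theta,\rho)$ be the set of trees rooted at $\rho$ whose
$\theta$-flow has legal labels.

Take $0<\varepsilon<1/N$. Add $\varepsilon$ to all white coordinates of
$\theta$, then change the coordinate $\rho$ to restore the balance, and
call the result $\theta^\varepsilon$. If $\rho\notin A$, then
$\Delta_A(\theta^\varepsilon)=\Delta_A(\theta)+\varepsilon|A\cap W|$.
Hence $\cA(\theta,\rho)=\cT(\theta^\varepsilon)$. Moreover
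$\theta^\varepsilon$ is positive and generic when $\theta$ is a type.

Deleting the edges of flow $0$ from a tree of $\cA(\theta,\rho)$ leaves a
forest $f\in\cF(\theta)$. Number its components so that $\rho\in V_1$. To
recover the tree, we choose a tree on $\{1,\ldots,c\}$ rooted at $1$ and,
for each $j\ge2$, an edge from a white vertex of $V_j$ to a black vertex
of the parent component. The weighted Cayley formula gives
\begin{equation}\label{eq:expand}
Z_{\theta^\varepsilon}(z)=\sum_{f\in\cF(\theta)}
y(V_1)\,y(V)^{c-2}\prod_{j=2}^cx(V_j)\prod_vz_v^{\deg_f(v)-1}.
\end{equation}
This holds for positive $z$. If $\theta$ is a type, it holds for all
$z\ge0$ with $y(V)>0$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] For every type $z$ and every root,
$d^{N-2}P(z)=Z_{z^\varepsilon}(z)=Z(z)$.
\item[(ii)] For every $z\ge0$,
\[
2^{2-N}\,x(V)^{n-1}y(V)^{m-1}\le Z(z)\le x(V)^{n-1}y(V)^{m-1}.
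\]
\item[(iii)] If $m\ge2$ and $z_v=0$ for a white vertex $v$, then
$Z(z)=y(V)\,Z(z|_{V\setminus v})$. The same holds with the colours
exchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $\theta=z$, the sums \eqref{eq:forest} and \eqref{eq:expand}
coincide. By Lemma~\ref{lem:compare},
$Z(z^\varepsilon)=Z_{z^\varepsilon}(z^\varepsilon)$. The polynomial
$Z_{z^\varepsilon}$ does not depend on $\varepsilon$, and we let
$\varepsilon\to0$.

(ii) The upper bound is the classical sum over all trees. For the lower
bound, take $\theta$ uniformly at random among the non-negative balanced
vectors of degree at most $1$. With respect to the lattice of integer
balanced vectors, this set has volume $1/((N-1)(m-1)!(n-1)!)$. For a fixed
tree, the map from flows to vectors $\theta$ is a lattice isomorphism,
and the positive flows of total at most $1$ have volume $1/(N-1)!$. So
each tree belongs to $\cT(\theta)$ with probability
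$\binom{N-2}{m-1}^{-1}\ge2^{2-N}$. Finally
$Z(z)\ge\mathbb E\,Z_\theta(z)$.

(iii) By continuity and homogeneity we may assume that
$z'=z|_{V\setminus v}$ is positive, balanced and generic. Add a small
$\eta>0$ to $z_v$ and to one black coordinate. The new vector is generic,
so Lemma~\ref{lem:compare} applies to it. A tree in which $v$ is a leaf
has positive flow if and only if its restriction is in $\cT(z')$. The
weight of any other tree tends to $0$ with $\eta$. \qed
\end{proof}

We now define $P(z)=Z(z)/d^{N-2}$ for every balanced $z\ge0$ of degree
$d>0$. This quantity is unchanged when $z$ is rescaled and when zero
coordinates are added or deleted. It satisfies
\begin{equation}\label{eq:trivial}
2^{2-N}\le P(z)\le1 .
\end{equation}

\subsection{Forests with defects}\label{sec:defects}

Fix a type $z$ of degree $d$. The \emph{weight} $\wt$ of a rooted forest
is the product of $z_{\mathrm{parent}(v)}/d$ over its non-root vertices
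$v$. The weight of a set of forests is the sum of their weights. Since
$\wt\,\cA(\theta,\rho)=z_\rho Z_{\theta^\varepsilon}(z)/d^{N-1}$, we have
\begin{equation}\label{eq:wt}
\wt\,\cA(\theta,\rho)\le P(z)\quad\text{for all }\theta,\rho,
\qquad\qquad\sum_{\rho\in W}\wt\,\cA(z,\rho)=P(z).
\end{equation}
Let $\cD_k(z)$ be the set of rooted forests with at most $k$ roots whose
non-root vertices can be given legal labels $w(v)\le z_v$ so that
\begin{equation}\label{eq:sound}
w(v)+\sum_{v'\text{ child of }v}w(v')=z_v
\end{equation}
for all but at most $k$ of the non-root vertices.

\begin{lemma}\label{lem:defect}
For $1\le k\le2d$ we have $\wt\,\cD_k(z)\le(4d/k)^{Ck}P(z)$.
\end{lemma}
\begin{proof}
We complete each forest $f\in\cD_k(z)$ into rooted trees. As long as
there are at least three components, one of them has both its white sum
and its black sum at most $d/2$. Take the first such component, and
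attach its root to any vertex of the other colour outside it. These
choices have total weight at least $1/2$. When two components remain, one
of the two roots can be attached to the other component, with weight at
least $1/d$. The completions of $f$ thus have total weight at least
$2^{-k}d^{-1}\wt(f)$. A rooted tree is a completion of at most
$\sum_{i\le k}\binom Ni$ forests.

Give label $1$ to the former roots that now have a parent, and let
$\theta_v$ be the sum of the labels on the edges at $v$. The completed
tree lies in $\cA(\theta,\rho)$, where $\rho$ is its root. The
coordinates of $\theta$ sum to at most $4d$. They agree with those of $z$
except at the vertices violating \eqref{eq:sound}, the former roots and
their new parents, that is, at most $3k$ vertices. So the number of
possible pairs $(\theta,\rho)$ is at most
$N\binom{4d+3k}{3k}\sum_{i\le3k}\binom Ni$. We conclude by \eqref{eq:wt},
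using $N\le2d$, $4d/k\ge2$ and $(4d/k)^k\ge4d$. \qed
\end{proof}

\begin{corollary}\label{cor:replace}
Let $z,z'$ be types of the same degree $d$ that coincide after deleting
at most $k$ vertices from each, where $1\le k\le d$. Then
\[
|\log P(z)-\log P(z')|\le Ck\log(4d/k).
\]
\end{corollary}
\begin{proof}
Write the two vertex sets as $V_0\sqcup E$ and $V_0\sqcup E'$. The sets
$E$ and $E'$ have the same white sum and the same black sum. Consider a
tree of $\cA(z,\rho)$ with $\rho\in W$. Its \emph{pattern} records, for
each $v\in V_0$, either its parent in $V_0$, or the fact that its parent
is in $E$, or the fact that $v$ is the root. Weight a pattern as a
forest, counting a parent in $E$ as $x(E)/d$ or $y(E)/d$ according to its
colour. The trees with a given pattern weigh at most $k+1$ times the
pattern. Indeed, the possible parents of a vertex of $E$ have total
weight $1$, and at most one vertex of $E$ is the root.

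Now replace each parent in $E$ by a vertex of $E'$, in all possible ways,
and declare the vertices of $E'$ to be roots. The resulting forests weigh
exactly as much as the pattern, and they determine it. With the old
labels, \eqref{eq:sound} can fail only at former parents of vertices of
$E$. Hence $P(z)\le(k+1)\,\wt\,\cD_{k+1}(z')$. Lemma~\ref{lem:defect} and
symmetry finish the proof. \qed
\end{proof}

\subsection{Types of moderate degree}\label{sec:moderate}

In this subsection $z$ is a type with $d\le N^2$, so that
$\sqrt d\le(Nd)^{1/3}$.

\begin{proposition}\label{pro:upper}
We have $\log P(z)\le-I(z)+C(Nd)^{1/3}\log N$. In particular $I(z)$ is
finite.
\end{proposition}
\begin{proof}
Let $(p,S,T)$ be feasible. We may assume that $s_0\le d$. Indeed, if
$s_0=ad$ with $a>1$, replace $s_0$ by $d$ and $T$ by $e^{1-a}T$. In the
second line of \eqref{eq:program}, each term is multiplied by
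$e^{(1-a)z_v}\le e^{1-a}$. In the first line the left-hand sides do not
increase. For $w=0$ each monomial contains a coefficient of $T$, so the
left-hand side becomes at most $e^{1-a}ad\le d$.

Say that two vertices are of the same \emph{kind} if they have the same
colour and the same value $z_v$. Let $N_i$ be the number of vertices of
kind $i$, and $q_i$ the sum of their $p_v$. Consider the isomorphism
classes of finite rooted trees whose vertices have kinds, with
alternating colours, and in which all vertices, including the root, carry
legal labels satisfying \eqref{eq:sound}. Give such a tree the weight
$\wt\cdot\prod_vq_{\mathrm{kind}(v)}/|\mathrm{Aut}|$.

A tree is a root with a set of subtrees. So the left-hand sides of
\eqref{eq:program} express the total weights of trees of height at most
$h+1$, by colour and label of the root, in terms of those of height at
most $h$. By induction these totals are at most $s_w$ for a white root of
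label $w$, and at most $t_w$ for a black one. We keep the trees with a
white root of label $0$ and exactly $N_i$ vertices of each kind $i$. By
\eqref{eq:wt},
\[
P(z)\prod_i\frac{q_i^{N_i}}{N_i!}\le s_0\le d .
\]
The inequality of means and the bound $N_i!\le e\sqrt{N_i}(N_i/e)^{N_i}$
give
\[
\log P(z)+\sum_v(1+\log p_v)\le\log d+\sum_i\bigl(1+\tfrac12\log N_i\bigr).
\]
There are at most $2\sqrt{2d}$ kinds, and the result follows. \qed
\end{proof}

\begin{proposition}\label{pro:lower}
We have $\log P(z)\ge-I(z)-C(Nd)^{1/3}\log^{3/2}N$.
\end{proposition}
\begin{proof}
\emph{Step 1: duality.} A \emph{class} $\alpha$ is a colour together with
a label $|\alpha|\le d$ that is legal for this colour. Restrict the
program to positive coefficients, and write $e^{\xi_\alpha}$ for
$s_{|\alpha|}$ if $\alpha$ is white and for $t_{|\alpha|}$ if it is
black. Let $k=(k_\alpha)$ be a vector of non-negative integers, indexed
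by the classes whose colour is opposite to that of $v$. Put
\[
\omega_v(k)=\prod_\alpha\frac{(z_v/d)^{k_\alpha}}{k_\alpha!}.
\]
We call $k$ a \emph{state} of $v$ if $z_v-\sum_\alpha|\alpha|k_\alpha$ is
a legal label for $v$, and we then write $\alpha_v(k)$ for the
corresponding class. The constraint of index $\alpha$ reads
\[
\sum_vp_v\sum_{k:\,\alpha_v(k)=\alpha}\omega_v(k)\,
e^{\langle k,\xi\rangle-\xi_\alpha}\le1 .
\]
These constraints are convex in $(\log p,\xi)$, and they hold strictly
when the $p_v$ are small. The value of the restricted program is finite
and at most $I(z)$. So there are Lagrange multipliers
$\lambda_\alpha\ge0$ \cite[Theorem 28.2]{Ro} such that, for all $p$ and
$\xi$,
\[
\sum_v\bigl(1+\log p_v-p_vG_v(\xi)\bigr)+\sum_\alpha\lambda_\alpha\le I(z),
\]
where
\[
G_v(\xi)=\sum_{k\text{ state of }v}\lambda_{\alpha_v(k)}\,\omega_v(k)\,
e^{\langle k,\xi\rangle-\xi_{\alpha_v(k)}}.
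\]
This forces $G_v>0$. Taking $p_v=1/G_v$, we see that the smooth function
$\Lambda=\sum_v\log G_v$ satisfies
\begin{equation}\label{eq:dual}
\Lambda(\xi)\ge\sum_\alpha\lambda_\alpha-I(z)\qquad\text{for all }\xi.
\end{equation}
From now on let $\xi$ minimize $\Lambda(\xi)+\eta\|\xi\|^2$, where
$\eta>0$. Then $\nabla\Lambda=-2\eta\xi$, so
$\langle\xi,\nabla\Lambda\rangle\le0$. Also
$\eta\|\xi\|^2\le\Lambda(0)-\inf\Lambda$, so $\nabla\Lambda\to0$ as
$\eta\to0$.

\smallskip\noindent
\emph{Step 2: random local data.} Let $\pi_v$ be the probability law on
the states of $v$ that is proportional to the terms of $G_v(\xi)$. Put
$L=(d^2/N)^{1/3}$, and call $v$ \emph{big} if $z_v>L$. There are at most
$2d/L=2(Nd)^{1/3}$ big vertices. Independently for each $v$ we draw a
pair $(\alpha_v,k_v)$ as follows.
\begin{itemize}
\item If $v$ is not big, $k_v$ has law $\pi_v$ and
$\alpha_v=\alpha_v(k_v)$.
\item If $v$ is big, $\alpha_v$ has the same law as under $\pi_v$.
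Independently, the coordinates of $k_v$ are independent Poisson
variables, with the same means as under $\pi_v$.
\end{itemize}
Let $Q(o)$ be the probability of an outcome $o=(\alpha_v,k_v)_{v\in V}$.
Put
\[
a_\alpha=\#\{v:\alpha_v=\alpha\},\qquad b_\alpha=\sum_vk_{v,\alpha},
\qquad M(o)=\prod_v\omega_v(k_v)\prod_\alpha a_\alpha!\,.
\]
Then $\mathbb Eb_\alpha-\mathbb Ea_\alpha=\partial_\alpha\Lambda$.

For a big $v$, let $\nu_v$ be the Poisson law of $k_v$. The function
$\log(\omega_v/\nu_v)$ is affine on the support of $\nu_v$, which
contains that of $\pi_v$. Hence
\[
\mathbb E_{\nu_v}\log(\omega_v/\nu_v)=\mathbb E_{\pi_v}\log(\omega_v/\nu_v)
\ge\mathbb E_{\pi_v}\log(\omega_v/\pi_v).
\]
The independent choice of $\alpha_v$ only adds entropy. Therefore
\[
\mathbb E\log\frac{\prod_v\omega_v(k_v)}{Q(o)}
\ge\sum_v\mathbb E_{\pi_v}\log\frac{\omega_v}{\pi_v}
=\Lambda-\langle\xi,\nabla\Lambda\rangle
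-\sum_\alpha\mathbb Ea_\alpha\log\lambda_\alpha .
\]
If $\lambda_\alpha=0$, then $a_\alpha=0$ and the corresponding term is
zero. Since $a!\ge\lambda^ae^{-\lambda}$, inequality \eqref{eq:dual}
yields
\begin{equation}\label{eq:entropy}
\mathbb E\log\bigl(M(o)/Q(o)\bigr)\ge-I(z).
\end{equation}

\smallskip\noindent
\emph{Step 3: the number of defects.} Define the positive integer
\[
\kappa(o)=\#\{\text{big vertices}\}+\#\{\alpha:a_\alpha\ge1\}
+\sum_\alpha|a_\alpha-b_\alpha| .
\]
As $|\alpha_v|\le z_v$, the second term is at most $2\sqrt{2d}+1$. We
have $\mathrm{Var}\,a_\alpha\le\mathbb Ea_\alpha$. The variable
$k_{v,\alpha}$ is Poisson if $v$ is big or $|\alpha|=0$, and it is at
most $L/|\alpha|$ otherwise. Thus
\[
\mathrm{Var}\,b_\alpha\le\frac{|\alpha|+1+2L}{|\alpha|+1}\,\mathbb Eb_\alpha .
\]
Moreover $\sum_\alpha a_\alpha=N\le2d$ and
$\sum_\alpha|\alpha|a_\alpha\le2d$. For $\eta$ small enough, the
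Cauchy--Schwarz inequality gives
\[
\sum_\alpha\mathbb E|a_\alpha-b_\alpha|
\le1+2\Bigl(\sum_\alpha\frac1{|\alpha|+1}\Bigr)^{1/2}(4d+2LN)^{1/2}.
\]
Since $d\le LN=(Nd)^{2/3}$, we obtain
\begin{equation}\label{eq:kappa}
\mathbb E\kappa\le C(Nd)^{1/3}\log^{1/2}N .
\end{equation}

\smallskip\noindent
\emph{Step 4: assembling forests.} Fix an outcome $o$. Give each vertex
$v$ exactly $k_{v,\alpha}$ distinguishable slots of class $\alpha$, and
order all the slots. Put $h_\alpha=\max(\min(a_\alpha,b_\alpha)-1,0)$. We
start from the forest with no edges and add edges one at a time, as in
Pitman's proof of Cayley's formula \cite{Pi}. For each class $\alpha$ in
turn, we fill its first $h_\alpha$ slots. A slot at $v$ is filled by
making $v$ the parent of a vertex of class $\alpha$ that is still a root,
and is not the root of the component of $v$. There are at least
$a_\alpha-j$ choices for the $j$th slot, hence at least $h_\alpha!$
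choices for the class.

The number of roots left is $\sum_\alpha(a_\alpha-h_\alpha)\le\kappa$. So
there are at least $N^{-\kappa}\prod_\alpha a_\alpha!$ fillings. Each
forest comes from at most $\prod_{v,\alpha}k_{v,\alpha}!$ of them, and
has weight at least $\prod_{v,\alpha}(z_v/d)^{k_{v,\alpha}}$. The forests
built from $o$ therefore weigh at least $N^{-\kappa}M(o)$.

With the labels $|\alpha_v|$, equation \eqref{eq:sound} can fail only at
big vertices and at vertices with an empty slot. These number at most
$\kappa$ in all. So the forests lie in $\cD_{\min(\kappa,2d)}(z)$.
Conversely, $o$ is recovered, from the leaves upwards, from the forest,
the classes of the big vertices, and the list of the vertices and classes
of the empty slots. For a given value of $\kappa$, a forest thus comes
from at most $N^{C\kappa}$ outcomes. By Lemma~\ref{lem:defect}, there is
an absolute constant $C_0$ such that
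\[
\sum_{o:\,\kappa(o)=j}M(o)\le N^{C_0j}P(z)\qquad\text{for all }j\ge1.
\]
Hence $P(z)\ge\sum_oN^{-(C_0+1)\kappa(o)}M(o)$. By Jensen's inequality,
\[
\log P(z)\ge\mathbb E\log\bigl(M(o)/Q(o)\bigr)-(C_0+1)\,\mathbb E\kappa\,\log N .
\]
We conclude by \eqref{eq:entropy} and \eqref{eq:kappa}. \qed
\end{proof}

These two propositions prove the second assertion of
Theorem~\ref{thm:main}. For an arbitrary type $z$, they apply to $z^k$
when $k$ is large. By \eqref{eq:replica} and \eqref{eq:trivial},
\begin{equation}\label{eq:limit}
I(z)=-\lim_{k\to\infty}\frac1k\log P(z^k),\qquad 0\le I(z)\le N\log2 .
\end{equation}

\subsection{Rounding the parts}\label{sec:round}

Rounding changes small parts by large factors, so it is not controlled by
monotonicity and homogeneity alone. The next lemma deals with this. We
write $\theta-1$ for the vector obtained by subtracting $1$ from every
coordinate of $\theta$.

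\begin{lemma}\label{lem:shave}
Let $\theta$ be a type with $N$ parts and degree $D=KN$, where $K\ge16$.
Then $Z(\theta)\le e^{CN/\log K}Z(\theta-1)$.
\end{lemma}
\begin{proof}
For $f\in\cF(\theta)$, let $D_j$ be the degree of the balanced vector
$\theta|_{V_j}$. For $u\in[0,\infty)^V$ put
\[
G(u)=\sum_{f\in\cF(\theta)}D^{c-2}\prod_{j=1}^cD_j\prod_vu_v^{\deg_f(v)-1},
\]
so that $G(\theta)=Z(\theta)$. We compare $G(\theta-1)$ first with
$Z(\theta)$, then with $Z(\theta-1)$.

Let $\ell=\lfloor\frac12\log_2K\rfloor$. Put
$u'_v=\theta_v(\theta_v/(\theta_v-1))^\ell$ if $\theta_v\ge2$, and
$u'_v=1$ otherwise. A vertex with $\theta_v=1$ is a leaf of every
$f\in\cF(\theta)$. So H\"older's inequality gives
\[
G(\theta)^{\ell+1}\le G(\theta-1)^\ell\,G(u').
\]
We have $u'_v\le e\theta_v$ if $\theta_v>\ell$, and
$u'_v\le\ell2^\ell\le K$ otherwise. Hence both colour sums of $u'$ are at
most $4D$. Since $u'\ge\theta$, formula \eqref{eq:expand} and
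Lemma~\ref{lem:basic}(ii) give
$G(u')\le Z(u')\le(4D)^{N-2}\le8^NZ(\theta)$. Therefore
\begin{equation}\label{eq:holder}
Z(\theta)\le8^{N/\ell}\,G(\theta-1).
\end{equation}

Now put $u=\theta-1$ and $\delta=K^{-1/2}\le1/4$. Call a component
\emph{light} if $D_j\le|V_j|/\delta$. We split $G(u)$ according to the
union $U$ of the light components. The degree of $\theta|_U$ is at most
$N/\delta=\delta D$. So $R=V\setminus U$ is not empty, and both colour
sums of $u|_R$ are at least $D-\delta D-N\ge(1-2\delta)D$. For a fixed
$U$, the sum factors into a sum over forests on $U$ and a sum over
forests on $R$.

To a light component we assign the factor
$D\,D_j\prod_{v\in V_j}u_v^{\deg(v)-1}$. This is at most $D$ times the
sum, over the choices of a white root in $V_j$, of the product of the
$\theta_{\mathrm{parent}(v)}$. There are at most $2^{|U|}$ sets of roots,
each of size at most $|U|/2$. The possible parents of a non-root vertex
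contribute at most $\delta D$. The sum over forests on $U$ is thus at
most $(2\sqrt\delta D)^{|U|}$.

In a component that is not light, both colour sums of $u$ are at least
$(1-\delta)D_j$. By comparison with \eqref{eq:expand} for the type
$\theta|_R$, the sum over forests on $R$ is at most
$(1-2\delta)^{-2N}Z(u|_R)$. Setting the coordinates in $U$ to zero and
using Lemma~\ref{lem:basic}(iii), we also get
$Z(u)\ge((1-2\delta)D)^{|U|}Z(u|_R)$. Summing over $U$ gives
\[
G(u)\le(1-2\delta)^{-3N}(1+2\sqrt\delta)^N\,Z(u).
\]
Together with \eqref{eq:holder}, this proves the lemma. \qed
\end{proof}

\begin{corollary}\label{cor:round}
Let $z,z'\in[0,\infty)^V$ be balanced, of the same degree $d>0$. Suppose
that $|z_v-z'_v|\le d/(KN)$ for all $v$, where $K\ge2$. Then
\[
|\log P(z)-\log P(z')|\le CN/\log K .
\]
\end{corollary}
\begin{proof}
By \eqref{eq:trivial} we may assume that $q=\lfloor\sqrt K\rfloor\ge16$.
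Rescale so that $d=qN$. Then $|z_v-z'_v|\le1/q$. There is a type $\theta$
of degree $(q+1)N$ such that
\[
\lfloor z_v\rfloor+1\le\theta_v\le\lfloor(1+1/q)z_v\rfloor+1 .
\]
Indeed, in each colour the lower bounds sum to at most $(q+1)N$, and the
upper bounds to at least $(q+1)N$. If $\theta_v\ge2$, then $z_v\ge1/2$
and so $z'_v\ge(1-2/q)z_v$. Hence $\theta-1\le\frac{q+1}{q-2}z'$. By
monotonicity and Lemma~\ref{lem:shave},
\[
Z(z)\le Z(\theta)\le e^{CN/\log q}\Bigl(\frac{q+1}{q-2}\Bigr)^NZ(z').
\]
The reverse inequality follows by symmetry. \qed
\end{proof}

\subsection{End of the proofs}\label{sec:end}

A \emph{rounding} of a balanced vector of integer degree replaces each
coordinate by its floor or its ceiling, and preserves both colour sums.
Roundings always exist.

\begin{proof}[of Theorem~\ref{thm:main}]
By \eqref{eq:trivial} and \eqref{eq:limit} we may assume that $N\ge4$.
Let $K=\lfloor\sqrt N\rfloor$. Rescale $z$ to degree $KN$, and let $z'$
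be a rounding of the result. Corollary~\ref{cor:round}, applied to $k$
copies of both vectors, gives
\[
|\log P(z^k)-\log P(z'^{\,k})|\le CkN/\log N\qquad\text{for all }k\ge1 .
\]
Delete the zero coordinates of $z'$, to get a type with $N'\le N$ parts.
By \eqref{eq:limit}, $|I(z)-I(z')|\le CN/\log N$. It remains to bound
$|\log P(z')+I(z')|$. If $KN\le N'^2$, Section~\ref{sec:moderate} bounds
it by $CN^{5/6}\log^{3/2}N$. Otherwise $N'\le N^{3/4}$, and
\eqref{eq:trivial} and \eqref{eq:limit} bound it by $N^{3/4}\log2$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:limit}]
Let $z,z'$ be types whose shapes are at distance at most $\delta$, where
$0<\delta\le1/2$. We claim that their values of $I/N$ differ by at most
$C/\log(1/\delta)$. By \eqref{eq:limit} we may assume that $\delta$ is
small. Taking copies changes neither the shapes nor $I/N$. So we may also
assume that both types have the same number $N$ of parts, with $N$ as
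large as we wish. Rescale them to degree $N$.

An optimal transport between the two shapes can be taken to be a matching
of the vertices. Break the pairs whose colours differ, and match their
members with new zero coordinates. We obtain two vectors on a common set
of at most $2N$ vertices, with
$\sum_v\min(1,|z_v-z'_v|)\le2\delta N$.

Let $K=\lfloor\delta^{-1/2}\rfloor$, and let the $U_v$ be independent and
uniform in $[0,1)$. The vectors $\lfloor Kz_v+U_v\rfloor$ and
$\lfloor Kz'_v+U_v\rfloor$ differ on average in at most $2K\delta N$
coordinates. Each of their four colour sums has mean $KN$ and variance at
most $N$. We correct these sums by switching coordinates between floor
and ceiling, which takes at most $4\sqrt N$ switches on average. For
large $N$, there are therefore roundings of $Kz$ and $Kz'$ that differ in
at most $k=\lceil3\sqrt\delta N\rceil$ coordinates.
Corollaries~\ref{cor:round} and~\ref{cor:replace} give
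\[
|\log P(z)-\log P(z')|\le\frac{CN}{\log K}+Ck\log\frac{4KN}k
\le\frac{CN}{\log(1/\delta)} .
\]
We divide by $N$ and let $N\to\infty$. The claim follows from
\eqref{eq:limit}.

Thus $I(z)/N$ is a uniformly continuous function of $\mu_z$. Shapes are
dense in $\cM$. To see this, approximate a given measure by one with
finitely many positive rational atoms, rational masses, and first moments
less than $1$. Realize it by many parts, and add one large part of each
colour to supply the missing moments. Hence $J$ exists and is unique. The
last assertion follows from Theorem~\ref{thm:main}. \qed
\end{proof}

\subsection{From genus zero to genus $g$}\label{sec:genus}

We use the mobiles of \cite{DPS}. A \emph{mobile} of type $z$ and excess
$2g$ is a connected graph made of one oriented cycle of $z_v$ nodes for
each $v\in V$, and of $N-1+2g$ edges between nodes, with non-negative
integer weights. An edge of weight $0$ has two white ends. Any other edge
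has one end of each colour. The weights incident to the cycle $v$ sum to
$z_v$. Let $M_g(z)$ be the number of such mobiles. The injection of
\cite[Theorem 1]{DPS}, from coverings with a marked sheet to mobiles with
labelled edges, gives
\begin{equation}\label{eq:mobiles}
d\,H_g(z)\le(N-1+2g)!\;M_g(z).
\end{equation}

\begin{proof}[of Proposition~\ref{pro:genus}]
Appending $2g$ copies of a fixed transposition to the monodromy of a
genus 0 covering shows that $H_g\ge H_0$.

For the upper bound, delete $2g$ edges of a mobile so that the others
connect the cycles as a tree. Let $\theta_v$ be the remaining weight on
the cycle $v$. There are at most $d^{Cg}$ possible vectors $\theta$, and
at most $d^{Cg}$ ways to put the deleted edges back. For a given
$\theta$, the remaining edges of positive weight form a forest of
$\cF(\theta)$. By the weighted Cayley formula, the number of remaining
structures is
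\[
\sum_{f\in\cF(\theta)}d^{\,c-2}\prod_{j=1}^cx(V_j)\prod_vz_v^{\deg_f(v)-1}.
\]
Comparison with \eqref{eq:expand}, for a black root, bounds this by
$d\,Z(z)$. Hence $M_g(z)\le d^{Cg}Z(z)$. We conclude by
\eqref{eq:mobiles}, since $d\,H_0(z)=(N-2)!\,Z(z)$ and $N\le2d$. \qed
\end{proof}

\section{Concluding remarks}

\mbox{}\indent 1) Our results give the exponential order of $H_0$, and
not an asymptotic equivalent. We do not claim that the error terms are
optimal. The logarithms in the first bound of Theorem~\ref{thm:main} and
in the modulus of continuity of $J$ both come from \eqref{eq:holder}. A
power saving there would give a power saving in both statements.

2) For generic $z$, the trees of $\cT(z)$ are the vertices of the
transportation polytope with margins $x$ and $y$. Thus $P(z)$ is the
probability that a random spanning tree, with edge weights $x_iy_j$, is a
feasible basis of the transportation problem. The function $J$ is the
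large deviation rate of this event. The proof of
Lemma~\ref{lem:compare} depends on these particular weights, so our
argument does not estimate the unweighted number of vertices.

3) We leave open the estimates that are uniform in the genus. The range
covered by Proposition~\ref{pro:genus} ends well before the range of very
high genus treated in \cite{LT}.

\end{document}
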